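\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{{\mathbb{R}^N}}
\newcommand{\D}{{\mathcal D}^{1,2}(\RN)}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\irn}{\int_{\RN}}
\newcommand{\wto}{\rightharpoonup}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\cat}{cat}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{\bf A short proof of existence and multiplicity for a
``zero mass'' nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the existence and multiplicity
theorems of Azzollini and Pomponio for positive solutions of
$-\eps^2\Delta u=V(x)f'(u)$ in $\RN$, in the zero mass case. An explicit
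energy-decreasing map, which goes back to Nehari, replaces the abstract
critical point theory, and one lemma on weak limits gives existence,
concentration and compactness.
\end{abstract}

\section{Introduction and statement of the results}

This note is about the problem
\begin{equation}\label{P}\tag{$\mathcal P_\eps$}
\left\{
\begin{array}{l}
-\eps^2\Delta u=V(x)f'(u)\qquad\hbox{in }\RN,\\
u>0,\\
u\in\D,
\end{array}
\right.
\end{equation}
with $N\ge3$, $\eps>0$ and $f''(0)=0$, a situation known as the ``zero mass
case''. Solutions are meant in the weak sense.

For constant $V$ the basic existence theorem is due to Berestycki and Lions
\cite{BL}; see \cite{Me} for a more recent treatment, and \cite{CM,De,Vi} for
other zero mass problems. Nonconstant $V$ was considered by Azzollini and
Pomponio \cite{AP}, and our purpose is to simplify the proof of their results.
Their conditions on the potential are
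\begin{itemize}
\item[({\bf V1})] $V:\RN\to\R$ is continuous;
\item[({\bf V2})] $C_1\le V\le C_2$;
\item[({\bf V3})] $V\ge V_\infty:=\limsup_{|x|\to\infty}V(x)$, and
$V\not\equiv V_\infty$;
\end{itemize}
and those on the nonlinearity are
\begin{itemize}
\item[({\bf f1})] $f:\R\to\R$ is even and of class $C^2$;
\item[({\bf f2})] $f(t)\ge C_3\min(|t|^p,|t|^q)$ for all $t$;
\item[({\bf f3})] $|f'(t)|\le C_4\min(|t|^{p-1},|t|^{q-1})$ for all $t$;
\item[({\bf f4})] $\alpha f(t)\le f'(t)t<f''(t)t^2$ for all $t\ne0$.
\end{itemize}
Here $C_1,\dots,C_4>0$, $\alpha>2$ and $2<p<2^*=2N/(N-2)<q$.

\begin{theorem}[\cite{AP}]\label{th:1}
Under {\rm({\bf f1-4})} and {\rm({\bf V1-3})}, problem $(\mathcal P_1)$ has a
solution.
\end{theorem}

For small $\eps$, condition ({\bf V3}) can be relaxed to
\begin{itemize}
\item[({\bf V4})] $V_\infty<V_0:=\sup_{\RN}V$.
\end{itemize}

\begin{theorem}[\cite{AP}]\label{th:2}
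Under {\rm({\bf f1-4})}, {\rm({\bf V1-2})} and {\rm({\bf V4})}, problem
\eqref{P} has a solution for all small $\eps>0$.
\end{theorem}

This is contained in a multiplicity theorem. By ({\bf V1}) and ({\bf V4}), the
sets
\[
M:=\{\eta\in\RN\mid V(\eta)=V_0\},\qquad
M_\gamma:=\{\eta\in\RN\mid \dist(\eta,M)\le\gamma\}
\]
are nonempty and compact. The Lusternik--Schnirelmann category
$\cat_{M_\gamma}(M)$ is the least number of closed sets, each contractible in
$M_\gamma$, that cover $M$.

\begin{theorem}[\cite{AP}]\label{th:3}
Assume {\rm({\bf f1-4})}, {\rm({\bf V1-2})} and {\rm({\bf V4})}, and let
$\gamma>0$. There is $\bar\eps>0$ such that, whenever $0<\eps<\bar\eps$, the
number of solutions of \eqref{P} is at least $\cat_{M_\gamma}(M)$.
\end{theorem}

\begin{remark}
Our proofs use neither the evenness of $f$ nor the condition
$V\not\equiv V_\infty$ in {\rm({\bf V3})}. The second derivative of $f$ enters
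only through the strict monotonicity of $f'(t)/t$ for $t>0$.
\end{remark}

The proof in \cite{AP} follows the scheme developed in \cite{BC,CL,R}. It takes
a ground state of the autonomous equation from \cite{BL}, produces
Palais--Smale sequences by Ekeland's principle, proves that translates of almost
minimizers converge strongly, splits the functional along weakly convergent
sequences, and applies the Lusternik--Schnirelmann theorem on the Nehari
manifold. The most economical form of this scheme that we know is that of
Szulkin and Weth \cite{SW}. It dispenses with the smoothness of the Nehari
manifold by moving the critical point theory to the unit sphere, but leaves the
analysis of the limit problem to be done. For recent instances of the scheme
see \cite{Am,LY}.

We need none of the five steps just listed. Beyond elementary functional
analysis, we quote only the Sobolev and Rellich theorems and the strong maximum
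principle. There are three reasons for this.
\begin{itemize}
\item Solving $-\Delta z=Vf'(u)$ and rescaling $z$ onto the Nehari set
preserves the sign and lowers the energy by a definite amount (Lemma
\ref{le:step}). So every almost minimizer is almost critical, and this one map
is the only deformation required.
\item When we translate a Palais--Smale sequence, we pass to a weak$^*$ limit
of the potentials as well. The weak limit of the sequence then solves an exact
equation, and the energy levels can be compared by monotonicity (Lemma
\ref{le:limit}).
\item We take the barycenter with respect to the density
$V(\frac12f'(u)u-f(u))$, in place of $|\nabla u|^2$. Its mass on balls passes to
weak limits, so concentration needs no strong convergence in $\D$ (Lemma
\ref{le:beta}).
\end{itemize}

The ingredients are classical, and our contribution is the way they are put
together. The map above, and the convexity argument for its monotonicity, come
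from Nehari's work on ordinary differential equations \cite{N}. Coffman
\cite{C1,C2} used such maps in minimax theory for integral equations. For
projected gradient steps in numerical analysis see \cite{CLXY}, and for a
related descent estimate in a cone see \cite[Lemma 4.3]{KMM}. Lemma
\ref{le:van} is a form of the vanishing lemma of Lieb and Lions \cite{Lb,Ls},
known in $\D$ from \cite{ABDF,Me}; we prove it by separating low and high
frequencies, in the spirit of \cite{GMO}. The positivity of
$\frac12f'(u)u-f(u)$ is exploited in \cite{AP} too. The comparison of $M$ with a
sublevel through a barycenter is the method of \cite{BC,CL}. The final count is
the Lusternik--Schnirelmann argument for a map in place of a flow, developed in
general by Rudyak and Schlenk \cite{RS}; we include the few lines that we need.

Section \ref{sec:ex} contains the common tools and the proof of Theorem
\ref{th:1}. Theorems \ref{th:2} and \ref{th:3} are proved in Section
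\ref{sec:mult}.

\section{The existence result}\label{sec:ex}

From now on ({\bf f1-4}) and ({\bf V1-2}) are in force. We write
$(u,v)=\irn\nabla u\cdot\nabla v$ and $\|u\|$ for the scalar product and the
norm of $\D$, and $|u|_r$ for the norm of $L^r(\RN)$. Put
\[
a(t):=\frac{f'(t)}t,\quad a(0):=0,\qquad h(t):=\frac12f'(t)t-f(t).
\]
By ({\bf f2-4}), $a$ is continuous on $[0,\infty)$ and increases strictly from
$0$ to $+\infty$. Moreover $f,h\ge0$ and
\begin{equation}\label{eq:growth}
|f'(t)|\le C_4|t|^{r-1},\qquad f(t)+h(t)\le C_4|t|^r
\qquad\hbox{for every }r\in[p,q].
\end{equation}

A \emph{weight} is a measurable function $W$ with $C_1\le W\le V_0$. By
\eqref{eq:growth} with $r=2^*$, the functional
\[
I_W(u):=\frac12\|u\|^2-\irn Wf(u)
\]
is of class $C^1$ on $\D$. We work in the cone
$P:=\{u\in\D\mid u\ge0,\ u\ne0\}$. A critical point of $I_W$ in $P$ is
superharmonic, hence positive by the strong maximum principle. Set
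\[
\Ne_W:=\Big\{u\in P\;\Big|\;\|u\|^2=\irn Wf'(u)u\Big\},\qquad
c(W):=\inf_{\Ne_W}I_W,\qquad c_0:=c(V_0).
\]

\begin{lemma}\label{le:N}
\begin{enumerate}
\item Each $u\in P$ has exactly one positive multiple $\pi_W(u)$ in $\Ne_W$.
The map $\pi_W$ is continuous, and
$I_W(\pi_W(u))=\max_{t>0}I_W(tu)$.
\item There is $m>0$, independent of $W$, such that on $\Ne_W$
\[
\|u\|\ge m,\qquad
I_W(u)=\irn Wh(u)\ge\Big(\frac12-\frac1\alpha\Big)\|u\|^2.
\]
In particular $c_0>0$.
\item If $W\le\widehat W$, then $c(W)\ge c(\widehat W)$. For a constant weight
$\lambda$,
\begin{equation}\label{eq:scale}
c(\lambda)=(V_0/\lambda)^{(N-2)/2}\,c_0.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
1. The function $t^{-1}\frac{d}{dt}I_W(tu)=\|u\|^2-\irn Wa(tu)u^2$ is
continuous in $(t,u)\in(0,\infty)\times P$, and decreases strictly in $t$ from
$\|u\|^2$ to $-\infty$. So it has a unique zero, which depends continuously on
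$u$ and maximizes $I_W(tu)$.

2. On $\Ne_W$ we have $\|u\|^2\le C\|u\|^{2^*}$, by \eqref{eq:growth} and the
Sobolev inequality. The rest follows from the definition of $\Ne_W$ and
({\bf f4}).

3. By 1, $c(W)=\inf_{u\in P}\max_{t>0}I_W(tu)$, which is nonincreasing in $W$.
This formula also gives \eqref{eq:scale}, because
$I_\lambda(u(\sigma\,\cdot))=\sigma^{2-N}I_{V_0}(u)$ for
$\sigma=\sqrt{\lambda/V_0}$.
\end{proof}

Given weights $W_n$, we call $(u_n)_n$ a \emph{(PS)-sequence at level $d$} if
\[
u_n\in\Ne_{W_n},\qquad I_{W_n}(u_n)\to d,\qquad\nabla I_{W_n}(u_n)\to0.
\]
Such a sequence is bounded, by 2 of Lemma \ref{le:N}. The next lemma provides
both our (PS)-sequences and our deformation.

\begin{lemma}\label{le:step}
\begin{enumerate}
\item Let $u\in\Ne_W$, $g:=\nabla I_W(u)$ and $s\in[0,1]$. Then $u-sg\in P$.
The point $T^s_Wu:=\pi_W(u-sg)$ depends continuously on $(s,u)$, and
\begin{equation}\label{eq:step}
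I_W(T^s_Wu)\le I_W(u)-\frac{sm^2}{2}\,\frac{\|g\|^2}{\|u\|^2+\|g\|^2}.
\end{equation}
\item Let $u_n\in\Ne_{W_n}$ and $I_{W_n}(u_n)\to d\in\R$. If also
$I_{W_n}(T^1_{W_n}u_n)\to d$, and in particular if $c(W_n)\ge d$ for all $n$,
then $(u_n)_n$ is a (PS)-sequence.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The function $z:=u-g$ satisfies $(z,\varphi)=\irn Wf'(u)\varphi$ for all
$\varphi\in\D$. The choice $\varphi=\min(z,0)$ gives $z\ge0$, so
$u-sg=(1-s)u+sz\ge0$. Since $(g,u)=0$,
\begin{equation}\label{eq:pyth}
0<\|u-sg\|^2=\|u\|^2+s^2\|g\|^2\le\|u\|^2+\|g\|^2.
\end{equation}
Thus $u-sg\in P$, and continuity follows from Lemma \ref{le:N}.

Consider the bilinear form $B(v,w):=(v,w)-\irn Wa(u)vw$, which is bounded
because $a(u)\in L^{N/2}(\RN)$. We have $B(u,\cdot)=(g,\cdot)$, so $B(u,u)=0$
and $B(u,g)=\|g\|^2$. Also $B(g,g)\le\|g\|^2$. Hence
\begin{equation}\label{eq:B}
B(u-sg,u-sg)\le(-2s+s^2)\|g\|^2\le-s\|g\|^2.
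\end{equation}
Since $a$ is increasing,
$f(\tau)-f(\sigma)=\int_\sigma^\tau a(r)r\,dr\ge\frac12a(\sigma)(\tau^2-\sigma^2)$
for all $\sigma,\tau\ge0$. Therefore, for every $v\in P$,
\[
I_W(v)-I_W(u)\le\tfrac12B(v,v)-\tfrac12B(u,u)=\tfrac12B(v,v).
\]
Take $v=T^s_Wu=t(u-sg)$. From $\|v\|\ge m$ and \eqref{eq:pyth} we get
$t^2\ge m^2/(\|u\|^2+\|g\|^2)$, and \eqref{eq:B} yields \eqref{eq:step}.

2. As $(u_n)_n$ is bounded, this follows from \eqref{eq:step} with $s=1$.
\end{proof}

We turn to weak limits of translates.

\begin{lemma}\label{le:van}
Let $(u_n)_n$ and $(v_n)_n$ be bounded in $\D$. If $v_n(\cdot+y_n)\wto0$ for
every sequence $(y_n)_n\subset\RN$, then $\irn|f'(u_n)v_n|\to0$.
\end{lemma}

\begin{proof}
Let $p',q'$ be the conjugate exponents of $p,q$. Since
$p-1<2^*/p'<2^*/q'<q-1$, \eqref{eq:growth} gives
$|f'(t)|^{p'}+|f'(t)|^{q'}\le C|t|^{2^*}$. So $f'(u_n)$ is bounded in
$L^{p'}$ and in $L^{q'}$.

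Fix $r>0$ and let $\bar v_n(y)$ be the mean of $v_n$ over $B_r(y)$. By
hypothesis $\bar v_n(y_n)\to0$ for every $(y_n)_n$, that is,
$|\bar v_n|_\infty\to0$. Averaging the inequality
$|v_n(\cdot+y)-v_n|_2\le|y|\,\|v_n\|$ gives $|v_n-\bar v_n|_2\le r\|v_n\|$.
Since $|\bar v_n|_{2^*}\le|v_n|_{2^*}\le C$, interpolation yields
$|\bar v_n|_q\to0$ and $|v_n-\bar v_n|_p\le Cr^\theta$, with $C,\theta>0$
independent of $n$ and $r$. Hence
\[
\irn|f'(u_n)v_n|\le C|v_n-\bar v_n|_p+C|\bar v_n|_q\le Cr^\theta+o(1),
\]
and $r$ is arbitrary.
\end{proof}

\begin{lemma}\label{le:limit}
Let $(u_n)_n$ be a (PS)-sequence at level $d$ for the weights $W_n$.
\begin{enumerate}
\item There are $y_n\in\RN$ such that, along a subsequence,
$u_n(\cdot+y_n)\wto v\ne0$.
\item Whenever $u_n(\cdot+y_n)\wto v\ne0$, there is a weight $W$ such that
$v\in\Ne_W$ and, along a subsequence,
\begin{gather}
W(x)\le\limsup_nW_n(x+y_n)\quad\hbox{for a.e. }x,\label{eq:W}\\
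c(W)\le I_W(v)=\lim_{R\to\infty}\lim_n\int_{B_R(y_n)}W_nh(u_n)\le d.
\label{eq:mass}
\end{gather}
\end{enumerate}
\end{lemma}

\begin{proof}
1. Since $m^2\le\|u_n\|^2\le V_0\irn f'(u_n)u_n$, this follows from Lemma
\ref{le:van} with $v_n=u_n$.

2. After translating $u_n$ and $W_n$, we may take $y_n=0$. A subsequence of
$(W_n)_n$ converges weakly$^*$ in $L^\infty(\RN)$ to a weight $W$, and Fatou's
lemma on bounded measurable sets gives \eqref{eq:W}. By Rellich's theorem
$u_n\to v$ in $L^p_{loc}$. So, by \eqref{eq:growth}, $f'(u_n)\to f'(v)$ and
$h(u_n)\to h(v)$ in $L^1_{loc}$. For $\varphi\in C_0^\infty(\RN)$ and $R>0$ we
deduce
\[
I_W'(v)\varphi=\lim_nI_{W_n}'(u_n)\varphi=0,\qquad
\int_{B_R}Wh(v)=\lim_n\int_{B_R}W_nh(u_n)\le d,
\]
where the inequality uses $h\ge0$ and 2 of Lemma \ref{le:N}. The first relation
shows that $v\in\Ne_W$. The second gives \eqref{eq:mass} as $R\to\infty$.
\end{proof}

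\begin{proof}[Proof of Theorem \ref{th:1}]
By Lemma \ref{le:step}, a minimizing sequence for $I_V$ on $\Ne_V$ is a
(PS)-sequence at level $c(V)$. Take $y_n$, $v$ and $W$ from Lemma
\ref{le:limit}, along a subsequence for which either $y_n\to y\in\RN$ or
$|y_n|\to\infty$. In the first case $W\le V(\cdot+y)$, by \eqref{eq:W}. In the
second case $W\le V_\infty\le V$, so the same inequality holds with $y:=0$.
Thus, for all $t>0$,
\[
I_V\big(tv(\cdot-y)\big)\le I_W(tv)\le I_W(v)\le c(V).
\]
Hence $\pi_V(v(\cdot-y))$ minimizes $I_V$ on $\Ne_V$. By \eqref{eq:step} it is
a critical point, and so it solves $(\mathcal P_1)$.
\end{proof}

\section{The multiplicity result}\label{sec:mult}

We now assume ({\bf V4}) and fix $\gamma>0$. By \eqref{eq:scale},
\[
c_0<c_\infty:=c(V_\infty).
\]
The subscript $\eps$ in $I_\eps$, $\Ne_\eps$, $\pi_\eps$, $T^s_\eps$ will always
stand for the weight $V(\eps\,\cdot)$. If $u\in\Ne_\eps$ is a critical point of
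$I_\eps$, then $u(\cdot/\eps)$ solves \eqref{P}. We shall count such points in
a sublevel
\[
I_\eps^b:=\{u\in\Ne_\eps\mid I_\eps(u)\le b\}.
\]
We relate $I_\eps^b$ to $M$ in subsection \ref{sec:top}, prove compactness in
subsection \ref{sec:comp}, and do the count in subsection \ref{sec:proof}.

\subsection{Topology of the sublevels}\label{sec:top}

Choose $\rho>0$ with $M\subset B_\rho$, and let $\chi$ be the nearest point
projection of $\RN$ onto $\overline{B_\rho}$. It is $1$-Lipschitz and fixes the
points of $M$. Define the continuous map
\[
\beta_\eps:\Ne_\eps\to\RN,\qquad
\beta_\eps(u):=\frac1{I_\eps(u)}\irn\chi(\eps x)\,V(\eps x)h(u)\,dx.
\]
By 2 of Lemma \ref{le:N}, $\beta_\eps(u)$ is the mean of $\chi(\eps x)$ with
respect to a probability measure.

\begin{lemma}\label{le:beta}
There is $b\in(c_0,c_\infty)$ such that, for all small $\eps$, we have
$\dist(\beta_\eps(u),M)<\gamma$ for every $u\in I_\eps^b$.
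\end{lemma}

\begin{proof}
Recall that $c(W)\ge c_0$ for every weight. If the lemma fails, there are
$\eps_n\to0$ and $u_n\in\Ne_{\eps_n}$ with $I_{\eps_n}(u_n)\to c_0$ and
$\dist(\beta_{\eps_n}(u_n),M)\ge\gamma$. By Lemma \ref{le:step}, $(u_n)_n$ is a
(PS)-sequence. Take $y_n$, $v$ and $W$ from Lemma \ref{le:limit}, along a
subsequence for which $\eta_n:=\eps_ny_n$ either converges or tends to
infinity. All the terms of \eqref{eq:mass} are equal to $c_0$.

If $|\eta_n|\to\infty$, then \eqref{eq:W} gives $W\le V_\infty$, so that
$c_0=c(W)\ge c_\infty$, which is false. Therefore $\eta_n\to\eta\in\RN$ and
$W\le V(\eta)$. Then $c_0\ge c(V(\eta))$, and $\eta\in M$ by \eqref{eq:scale}.
Integrating separately over $B_R(y_n)$ and its complement, we find
\[
|\beta_{\eps_n}(u_n)-\eta|\le\eps_nR+|\eta_n-\eta|
+2\rho\Big(1-\frac1{I_{\eps_n}(u_n)}\int_{B_R(y_n)}V(\eps_nx)h(u_n)\Big).
\]
Let $n\to\infty$ and then $R\to\infty$. By \eqref{eq:mass} we obtain
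$\beta_{\eps_n}(u_n)\to\eta\in M$, a contradiction.
\end{proof}

We keep this $b$ for the rest of the paper.

\begin{lemma}\label{le:Phi}
For all small $\eps$ there is a continuous map $\Phi_\eps:M\to I_\eps^b$ such
that $\beta_\eps\circ\Phi_\eps$ is homotopic in $M_\gamma$ to the inclusion of
$M$.
\end{lemma}

\begin{proof}
By \eqref{eq:scale} there is a constant $\lambda\in(V_\infty,V_0)$ with
$c(\lambda)<b$. Compactly supported functions are dense in $P$ and
$\pi_\lambda$ is continuous, so some $\omega\in\Ne_\lambda$, supported in a ball
$B_R$, has $I_\lambda(\omega)<b$. Let $\eps$ be so small that
$\eps R\le\gamma$ and $V\ge\lambda$ on $M_{\eps R}$. The map
\[
\Phi_\eps(\eta):=\pi_\eps\big(\omega(\cdot-\eta/\eps)\big)
\]
is continuous on $M$. On the support of $\Phi_\eps(\eta)$ we have
$|\eps x-\eta|\le\eps R$, and hence $V(\eps x)\ge\lambda$. It follows that
\[
I_\eps(\Phi_\eps(\eta))\le\max_{t>0}I_\lambda(t\omega)<b,\qquad
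|\beta_\eps(\Phi_\eps(\eta))-\eta|\le\gamma.
\]
The segments from $\eta$ to $\beta_\eps(\Phi_\eps(\eta))$ give the homotopy.
\end{proof}

\subsection{Compactness in the sublevels}\label{sec:comp}

\begin{lemma}\label{le:PS}
Fix $\eps>0$. Every (PS)-sequence $(u_n)_n\subset\Ne_\eps$ at a level
$d<c_\infty$ has a subsequence that converges to a critical point
$u\in\Ne_\eps$ of $I_\eps$.
\end{lemma}

\begin{proof}
We may assume that $u_n\wto u$. Put $v_n:=u_n-u$, and suppose that
$v_n(\cdot+y_n)\wto v\ne0$ along a subsequence, for some $(y_n)_n$. Then
$|y_n|\to\infty$, because $v_n\to0$ in $L^p_{loc}$. So $u(\cdot+y_n)\wto0$ and
$u_n(\cdot+y_n)\wto v$. Lemma \ref{le:limit} now gives a weight
$W\le V_\infty$, and $c_\infty\le c(W)\le d$, a contradiction. Thus Lemma
\ref{le:van} applies, and
\[
\|v_n\|^2=(\nabla I_\eps(u_n),v_n)+\irn V(\eps x)f'(u_n)v_n-(u,v_n)\to0.
\]
In the limit, $u\ge0$, $\|u\|\ge m$ and $\nabla I_\eps(u)=0$.
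\end{proof}

\subsection{Proof of Theorems \ref{th:2} and \ref{th:3}}\label{sec:proof}

Let $\eps$ be small enough for Lemmas \ref{le:beta} and \ref{le:Phi}. Put
$X:=I_\eps^b$ and $T:=T^1_\eps$. By Lemma \ref{le:step}, the maps $T^s_\eps$ form
a homotopy in $X$ from the identity to $T$. Let $K$ be the set of critical
points of $I_\eps$ in $X$. We have to show that $\#K\ge\cat_{M_\gamma}(M)$, so
we may assume that $K$ is finite.

Call a relatively open set $U\subset X$ \emph{good} if
$\beta_\eps:U\to M_\gamma$ is homotopic to a constant. If $U$ is good, so is
$T^{-1}(U)$, since $\beta_\eps$ is homotopic in $M_\gamma$ to
$\beta_\eps\circ T$. By Lemma \ref{le:beta}, each $z\in K$ has a good
neighborhood $U_z$, of the form $X\cap\beta_\eps^{-1}(B_\gamma(\eta))$ with
$\eta\in M$.

For $d\in\R$ put $X^d:=X\cap\{I_\eps\le d\}$ and $K_d:=K\cap\{I_\eps=d\}$. We
claim that, for each $d$, there is $\delta>0$ such that
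\begin{equation}\label{eq:cover}
X^{d+\delta}\subset T^{-1}(X^{d-\delta})\cup\bigcup_{z\in K_d}U_z.
\end{equation}
Otherwise there are $u_n\in X\setminus\bigcup_{z\in K_d}U_z$ with
\[
d-1/n<I_\eps(Tu_n)\le I_\eps(u_n)\le d+1/n.
\]
By Lemma \ref{le:step} they form a (PS)-sequence, at a level
$d\le b<c_\infty$. By Lemma \ref{le:PS} a subsequence converges to some
$z\in K_d$, which is impossible since $U_z$ is open in $X$.

Let $\nu(d)\in\{0,1,\dots,\infty\}$ be the least number of good sets that cover
$X^d$. We show that
\begin{equation}\label{eq:count}
\nu(d)\le\#(K\cap X^d)\qquad\hbox{for all }d\in\R.
\end{equation}
Both sides vanish for $d\le0$. If \eqref{eq:count} fails somewhere, let $d$ be
the infimum of the levels at which it fails, and take $\delta$ from
\eqref{eq:cover}. For every $d'\in[d,d+\delta]$,
\[
\nu(d')\le\nu(d-\delta)+\#K_d\le\#(K\cap X^{d-\delta})+\#K_d
\le\#(K\cap X^{d'}),
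\]
contrary to the choice of $d$.

By \eqref{eq:count} with $d=b$, at most $\#K$ good sets cover $X$. Their
preimages under $\Phi_\eps$ form a relatively open cover of $M$, and by Lemma
\ref{le:Phi} each of them is contractible in $M_\gamma$. A finite open cover of
a compact metric space can be shrunk to a closed cover, so
$\cat_{M_\gamma}(M)\le\#K$. The functions $z(\cdot/\eps)$, $z\in K$, are
distinct solutions of \eqref{P}. This proves Theorem \ref{th:3}, and Theorem
\ref{th:2} follows because $\cat_{M_\gamma}(M)\ge1$.\qed

\begin{thebibliography}{99}

\bibitem{Am} V. Ambrosio, \emph{The nonlinear fractional relativistic
Schr\"odinger equation: existence, multiplicity, decay and concentration
results}, arXiv:2003.06155.

\bibitem{ABDF} A. Azzollini, V. Benci, T. D'Aprile, D. Fortunato,
\emph{Existence of static solutions of the semilinear Maxwell equations},
Ric. Mat. {\bf 55} (2006), 283--297.

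\bibitem{AP} A. Azzollini, A. Pomponio, \emph{On a ``zero mass'' nonlinear
Schr\"odinger equation}, arXiv:math/0609407.

\bibitem{BC} V. Benci, G. Cerami, \emph{The effect of the domain topology on
the number of positive solutions of nonlinear elliptic problems}, Arch.
Rational Mech. Anal. {\bf 114} (1991), 79--93.

\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field
equations. I. Existence of a ground state}, Arch. Rational Mech. Anal.
{\bf 82} (1983), 313--345.

\bibitem{CLXY} Z. Chen, W. Liu, Z. Xie, W. Yi, \emph{Nehari manifold
optimization and its application for finding unstable solutions of semilinear
elliptic PDEs}, arXiv:2404.09892.

\bibitem{CL} S. Cingolani, M. Lazzo, \emph{Multiple semiclassical standing
waves for a class of nonlinear Schr\"odinger equations}, Topol. Methods
Nonlinear Anal. {\bf 10} (1997), 1--13.

\bibitem{CM} M. Clapp, L. A. Maia, \emph{Existence of a positive solution to a
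nonlinear scalar field equation with zero mass at infinity}, arXiv:1711.04745.

\bibitem{C1} C. V. Coffman, \emph{A minimum-maximum principle for a class of
non-linear integral equations}, J. Analyse Math. {\bf 22} (1969), 391--419.

\bibitem{C2} C. V. Coffman, \emph{Spectral theory of monotone Hammerstein
operators}, Pacific J. Math. {\bf 36} (1971), 303--322.

\bibitem{De} L. Demuth, \emph{Existence of multi-peak solutions for singularly
perturbed problems in the zero-mass case}, arXiv:2609.03135.

\bibitem{GMO} P. G\'erard, Y. Meyer, F. Oru, \emph{In\'egalit\'es de Sobolev
pr\'ecis\'ees}, S\'eminaire \'Equations aux D\'eriv\'ees Partielles,
\'Ecole Polytechnique, 1996--1997.

\bibitem{KMM} A. Khatib, O. H. Miyagaki, S. Mousavinasr, \emph{Supercritical
nodal solutions on annuli: symmetry breaking and multiplicity},
arXiv:2611.34820.

\bibitem{Lb} E. H. Lieb, \emph{On the lowest eigenvalue of the Laplacian for
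the intersection of two domains}, Invent. Math. {\bf 74} (1983), 441--448.

\bibitem{Ls} P.-L. Lions, \emph{The concentration-compactness principle in the
calculus of variations. The locally compact case, part 2}, Ann. Inst. H.
Poincar\'e Anal. Non Lin\'eaire {\bf 1} (1984), 223--283.

\bibitem{LY} J. Luo, Z. Yang, \emph{Existence and concentration of multiple
positive solutions for a logarithmic fractional Schr\"odinger--Poisson system},
arXiv:2604.04148.

\bibitem{Me} J. Mederski, \emph{General class of optimal Sobolev inequalities
and nonlinear scalar field equations}, arXiv:1812.11451.

\bibitem{N} Z. Nehari, \emph{On a class of nonlinear second-order differential
equations}, Trans. Amer. Math. Soc. {\bf 95} (1960), 101--123.

\bibitem{R} P. H. Rabinowitz, \emph{On a class of nonlinear Schr\"odinger
equations}, Z. Angew. Math. Phys. {\bf 43} (1992), 270--291.

\bibitem{RS} Yu. B. Rudyak, F. Schlenk, \emph{Lusternik--Schnirelmann theory on
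general spaces}, arXiv:math/0007014.

\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in:
Handbook of Nonconvex Analysis and Applications, International Press, 2010,
597--632.

\bibitem{Vi} D. Visetti, \emph{Multiplicity of solutions of a zero mass
nonlinear equation on a Riemannian manifold}, arXiv:0707.0976.

\end{thebibliography}

\end{document}
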